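\documentclass[11pt]{article}
\usepackage{geometry,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\title{Minimum Size of Feedback Vertex Sets of Graphs with Few Disjoint Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(k)$ be the least integer such that every graph with at most $k$ disjoint cycles can be made acyclic by deleting at most $f(k)$ vertices.
Erd\H{o}s and P\'osa showed that $f(k)=\Theta(k\log k)$.
We prove that $f(k)\leq k(\log_2k+\log_2\log_2k+17)$, which halves the leading constant in the upper bound of Voss from the 1960s.
We also prove that the maximum number of disjoint cycles in a random cubic graph on $n$ vertices is $(1+o(1))\frac{n}{2\log_2n}$.
This gives $f(k)\geq(\frac12-o(1))k\log_2k$, so the Erd\H{o}s--P\'osa function is determined asymptotically within a factor of two.
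The main step is an amortized bound on the cost of removing a cycle, under which no vertex degree is worse than degree three.
\end{abstract}

\section{Introduction}

Graphs are finite and may have loops and parallel edges, and $\log$ is the logarithm to base two.
A set of vertices that meets every cycle of a graph $G$ is a \emph{feedback vertex set}.
We write $\phi(G)$ for the least size of such a set, and $\nu(G)$ for the greatest number of pairwise vertex-disjoint cycles in $G$.

Kelly and Liu \cite{KL} proved that $\phi(G)\leq\frac{2m-n+2}{7}$ for connected planar graphs of girth at least five with $n$ vertices and $m$ edges.
This settled one case of a conjecture of Dross, Montassier and Pinlou, which Chen, Li and Wang \cite{CLW} have since proved for every girth.
The argument in \cite{KL} has two features that make sense without planarity.
Vertices of large degree turn out to be no worse than vertices of degree three, and the error terms are kept under control by restricting disjoint cycles.
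We use these two ideas to study how large $\phi$ can be in terms of $\nu$.

For planar graphs, Kloks, Lee and Liu \cite{KLL} conjectured that $\phi\leq2\nu$, and $\phi\leq3\nu$ is known \cite{CGH}.
For general graphs, let $f(k)$ be the maximum of $\phi(G)$ over all $G$ with $\nu(G)\leq k$.
Subdividing edges changes neither parameter, so $f$ is the same for simple graphs.

\begin{thm}[\cite{EP}]
$f(k)=\Theta(k\log k)$.
\end{thm}

Simonovits \cite{Sim} proved that $f(k)\leq(4+o(1))k\log k$.
Voss \cite{Voss} improved this to $(2+o(1))k\log k$, which is the best upper bound that we know of; see the survey \cite{RT}.
The usual lower bound comes from cubic graphs of large girth.
Cubic graphs on $n$ vertices with girth $c\log n$ give the constant $\frac c4$.
The value $c=\frac43$ is attainable \cite{Weiss}, and the Moore bound says that $c\leq2$.

Our main result is the following.

\begin{thm}\label{main}
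If $k\geq2$ and $G$ is a graph with $\nu(G)\leq k$, then
$$\phi(G)\leq k(\log k+\log\log k+17).$$
\end{thm}

For a lower bound we count families of cycles instead of using the girth.
Here and below, \emph{a.a.s.}\ means with probability tending to one as $n$ tends to infinity through even integers.

\begin{thm}\label{random}
If $G$ is a uniformly random simple cubic graph on $n$ vertices, then a.a.s.\ $\nu(G)=(1+o(1))\frac{n}{2\log n}$.
\end{thm}

Deleting a vertex from a subcubic graph lowers the number of edges minus the number of vertices by at most two.
Hence every cubic graph on $n$ vertices has $\phi\geq\frac n4$.
Such a graph also has Euler genus at most $3n$, since we may use one handle for each edge.
Taking $n$ slightly below $2k\log k$, or $n$ close to $\gamma/3$, in Theorem \ref{random} gives the two lower bounds in the next corollary.
The upper bound in its second statement is proved in Section \ref{sec:reduction}.

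\begin{cor}\label{cor}
The following hold.
\begin{enumerate}
\item $(\frac12-o(1))k\log k\leq f(k)\leq(1+o(1))k\log k$.
\item Every graph of Euler genus at most $\gamma$, where $\gamma\geq1$, satisfies $\phi\leq(\log\gamma+8)\nu$.
Some such graph has a cycle and satisfies $\phi\geq(\frac12-o(1))\nu\log\gamma$.
\end{enumerate}
\end{cor}

The constant $\frac12$ is what the girth argument would give if the Moore bound were asymptotically tight.
By Theorem \ref{random}, random cubic graphs give no more.
We do not close the remaining factor of two.
Nor do we make progress on the planar conjectures, including the conjecture $\phi\leq\frac{3n}{10}$ for girth five that motivated \cite{KL}.

The proof of Theorem \ref{main} follows the classical scheme of removing a short cycle and suppressing vertices of degree two.
What changes is the price paid for each cycle.
In a cubic graph it is enough to delete every other vertex of the cycle.
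If vertices of degree four are charged in full, they become the worst case, and the resulting constant is $2/\log 3>1.26$.
We avoid this by postponing part of the payment.
Define
$$\omega(3)=\tfrac12,\qquad\omega(4)=\tfrac34,\qquad\omega(d)=1\text{ for }d\geq5.$$
In a graph $H$ of minimum degree at least three, the \emph{weight} of a cycle $C$ is $\omega(C)=\sum_{v\in V(C)}\omega(d_H(v))$.
Theorem \ref{main} follows from the next statement, which applies to any class of graphs in which light cycles can be found.

\begin{thm}\label{strong}
Let $G$ be a graph and let $w\geq1$.
Suppose that every nonempty topological minor of $G$ with minimum degree at least three has a cycle of weight at most $w$.
Then $\phi(G)\leq(w+\frac34)\nu(G)$.
\end{thm}

Section \ref{sec:reduction} derives Theorem \ref{main} from Theorem \ref{strong}.
Section \ref{sec:error} introduces the quantity that records the postponed payments and bounds the error that it causes.
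Theorem \ref{strong} is proved in Section \ref{sec:strong}, and Theorem \ref{random} in Section \ref{sec:random}.

We use the following conventions.
A loop is a cycle of length one and contributes two to the degree $d_H(v)$.
Two parallel edges form a cycle of length two.
A graph $H$ is a \emph{topological minor} of $G$ if some subdivision of $H$ is a subgraph of $G$.
In that case $\phi(H)\leq\phi(G)$ and $\nu(H)\leq\nu(G)$.
The \emph{cycle rank} $\beta(G)$ is the dimension of the cycle space of $G$ over the two-element field.
It equals $|E(G)|-|V(G)|$ plus the number of components.

\section{Reducing Theorem \ref{main} to light cycles}\label{sec:reduction}

We begin with a weighted Moore bound.
The use of non-backtracking random walks in irregular graphs comes from Alon, Hoory and Linial \cite{AHL}.

\begin{lemma}\label{moore}
Let $H$ be a graph on $n\geq1$ vertices with minimum degree at least three.
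Let $b>1$, and let $x:V(H)\to(0,1]$ satisfy $d_H(v)-1\geq b^{x(v)}$ for every $v$.
Then $H$ has a cycle $C$ with $\sum_{v\in V(C)}x(v)\leq2\log_bn+3$.
In particular, $H$ has a cycle of weight at most $\log n+3$.
\end{lemma}

\begin{proof}
We may assume that $H$ has no loop.
Start a random walk $v_0,v_1,\dots$ at a fixed vertex.
At each step choose uniformly among the incident edges other than the one just used.
Stop at the first $t$ with $\sum_{i<t}x(v_i)>\log_bn$.
Each outcome has probability at most
$$\prod_{i<t}(d_H(v_i)-1)^{-1}\leq b^{-\sum_{i<t}x(v_i)}<\frac1n.$$
So there are more than $n$ outcomes, and two of them end at the same vertex.

In a forest a non-backtracking walk is determined by its ends, so the union of these two walks contains a cycle $C$.
For each walk we have $\sum_{i<t}x(v_i)\leq\log_bn+1$, and the common last vertex contributes at most one.
This proves the first assertion.
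The second follows with $b=4$, since $d-1\geq4^{\omega(d)}$ for every $d\geq3$.
\end{proof}

Next we replace the number of vertices by the size of a feedback vertex set.
The passage to an auxiliary graph on that set is a known device; see \cite{RSS}.

\begin{lemma}\label{light}
Every nonempty graph $H$ of minimum degree at least three has a cycle of weight at most $\log\phi(H)+\frac{45}{4}$.
\end{lemma}

\begin{proof}
Let $S$ be a minimum feedback vertex set, and let $s=|S|\geq1$.
If $|V(H)|\leq257s$, then Lemma \ref{moore} gives the result, because $\log257+3<\frac{45}4$.
So we may assume that the forest $F=H-S$ has more than $256s$ vertices.

Let $n_1$, $n_2$ and $n_3$ count the vertices whose degree in $F$ is at most one, exactly two, and at least three, respectively.
Then $n_3\leq n_1$.
The vertices of degree two induce at most $n_1+n_3$ paths, since suppressing them leaves a forest on $n_1+n_3$ vertices.
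They therefore span a matching with at least $(n_2-n_1-n_3)/2$ edges.

Call the edges of this matching, and the vertices of degree at most one in $F$, the \emph{pieces}.
The pieces are disjoint, and their number $q$ satisfies
$$q\geq n_1\geq\frac{n_1+n_3}2\qquad\text{and}\qquad q\geq n_1+\frac{n_2-n_1-n_3}{2}\geq\frac{n_2}{2}.$$
Hence $q\geq|V(F)|/4>64s$.

Since $H$ has minimum degree at least three, each piece is the interior of a path joining two vertices of $S$, possibly equal.
Form a graph on $S$ with one edge for each piece, joining the ends of such a path.
It has more than $64s$ edges, so it has a nonempty subgraph of minimum degree at least $65$.
By Lemma \ref{moore} with $b=64$ and $x\equiv1$, this subgraph has a cycle of length at most $\frac13\log s+3$.
The corresponding cycle of $H$ has at most $\log s+9$ vertices, each of weight at most one.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main} assuming Theorem \ref{strong}.}
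We may assume that $G$ has a cycle.
By Lemma \ref{light}, Theorem \ref{strong} applies with $w=\log\phi(G)+\frac{45}{4}$.
Thus $\phi(G)\leq k(\log\phi(G)+12)$.
With $y=\phi(G)/k$, this reads $y-\log y\leq\log k+12$.

Let $y_0=\log k+\log\log k+17$.
Since $y_0\leq19\log k$, we have $\log y_0<\log\log k+5$, and so $y_0-\log y_0>\log k+12$.
The function $z-\log z$ is increasing for $z\geq2$, so $y<y_0$.
\qed

\medskip
\noindent{\bf Proof of the upper bound in Corollary \ref{cor}(2) assuming Theorem \ref{strong}.}
Let $H$ be a nonempty topological minor of the given graph with minimum degree at least three.
We may assume that $H$ is connected, and we let $n=|V(H)|$.
If $H$ has girth at most six, then it has a cycle of weight at most six.
Otherwise Euler's formula gives $\frac32n\leq|E(H)|\leq\frac75(n-2+\gamma)$, so $n\leq14\gamma$.
Lemma \ref{moore} then gives a cycle of weight less than $\log\gamma+7$.
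Now apply Theorem \ref{strong} with $w=\log\gamma+7$.
\qed

\section{Error Terms}\label{sec:error}

Our induction will not bound $\phi$ directly.
It allows some cycles to survive, at a price of one half for each unit of cycle rank.
Define
$$\psi(G)=\min_{X\subseteq V(G)}\Big(|X|+\tfrac12\beta(G-X)\Big).$$
We show that the error made by using $\psi$ in place of $\phi$ is at most $\frac12\nu$.
Sharper statements of this kind follow from matroid parity and the theory of maximum genus \cite{UKG,CLW}, but an elementary one is enough here.

\begin{lemma}\label{half}
Every graph $G$ satisfies $\phi(G)\leq\frac12(\beta(G)+\nu(G))$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$.
If the cycles of $G$ are pairwise disjoint, then $\phi(G)=\beta(G)=\nu(G)$.

Otherwise two distinct cycles meet.
Their union contains a subgraph $J$ that consists either of three internally disjoint paths with the same two ends, or of two cycles with exactly one common vertex.
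In both cases $\beta(J)=2$, and some vertex $v$ lies on every cycle of $J$.
The cycle spaces of $J$ and $G-v$ therefore have only the zero vector in common, so $\beta(G-v)\leq\beta(G)-2$.
Hence
$$\phi(G)\leq1+\phi(G-v)\leq1+\tfrac12(\beta(G)-2+\nu(G)).\qedhere$$
\end{proof}

\begin{lemma}\label{error}
Every graph $G$ satisfies $\phi(G)\leq\psi(G)+\frac12\nu(G)$.
\end{lemma}

\begin{proof}
Let $X$ attain the minimum in the definition of $\psi(G)$, and apply Lemma \ref{half} to $G-X$.
\end{proof}

\section{Proof of Theorem \ref{strong}}\label{sec:strong}

Fix $w\geq1$.
By Lemma \ref{error}, it is enough to prove that $\psi(G)\leq(w+\frac14)\nu(G)$ for every graph $G$ satisfying the hypothesis of Theorem \ref{strong}.
Let $G$ be a counterexample with as few vertices as possible.
Then $G$ is nonempty.
The hypothesis passes to topological minors, so the inequality holds for every topological minor of $G$ with fewer vertices.

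\begin{claim}\label{noloop}
$G$ has no loop.
\end{claim}

\begin{proof}
If there is a loop at $v$, then $\nu(G-v)\leq\nu(G)-1$ and $\psi(G)\leq1+\psi(G-v)$.
Since $w\geq1$, this contradicts the choice of $G$.
\end{proof}

\begin{claim}\label{mindeg}
$G$ has minimum degree at least three.
\end{claim}

\begin{proof}
Suppose that $d_G(v)\leq2$.
Obtain $G'$ by deleting $v$ if its degree is at most one, and by suppressing $v$ if its degree is two.
For every $X\subseteq V(G')$, the graph $G-X$ arises from $G'-X$ by subdividing an edge or by adding a vertex of degree at most one.
So $\beta(G-X)=\beta(G'-X)$.
Hence $\psi(G)\leq\psi(G')\leq(w+\frac14)\nu(G')\leq(w+\frac14)\nu(G)$, a contradiction.
\end{proof}

By Claim \ref{mindeg} and the hypothesis, $G$ has a cycle $C$ with $\omega(C)\leq w$.
For a nonempty set $Y\subseteq V(C)$, the components of $C-Y$ are paths.
Let $p(Y)$ be their number, and define
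$$c(Y)=|Y|+\frac12\sum_{v\in V(C)\setminus Y}(d_G(v)-2)-\frac12p(Y).$$

\begin{claim}\label{extend}
For every nonempty $Y\subseteq V(C)$, we have $\psi(G)\leq\psi(G-V(C))+c(Y)$.
\end{claim}

\begin{proof}
Let $X$ attain the minimum for $G-V(C)$.
We build $G-(X\cup Y)$ from $G-V(C)-X$ by adding the paths of $C-Y$ one at a time.
Each path is added together with all edges of $G$ that join it to itself or to vertices already present.

Let $P$ be one of these paths, and let $s=\sum_{v\in V(P)}(d_G(v)-2)$.
By Claim \ref{mindeg}, $s\geq1$.
Every edge of $C$ incident with $P$ belongs to $P$ or has an end in $Y$.
So the edges added with $P$, other than those of $P$ itself, have at most $s$ ends in $P$ in total.

If one of these edges joins $P$ to a vertex already present, then the cycle rank increases by at most $s-1$.
Otherwise each of them has both ends in $P$, and the cycle rank increases by at most $\lfloor s/2\rfloor\leq s-1$.
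Summing over the paths gives
$$|X\cup Y|+\tfrac12\beta(G-(X\cup Y))\leq|X|+\tfrac12\beta(G-V(C)-X)+c(Y).\qedhere$$
\end{proof}

\begin{claim}\label{choose}
There is a nonempty set $Y\subseteq V(C)$ with $c(Y)\leq\omega(C)+\frac14$.
\end{claim}

\begin{proof}
Let $n_3$, $n_4$ and $n_5$ count the vertices of $C$ whose degree in $G$ is three, four, and at least five, respectively.
Suppose first that $n_4=n_5=0$, and let $Y$ consist of one vertex.
By Claim \ref{noloop}, $n_3\geq2$, so $p(Y)=1$.
Thus $c(Y)=1+\frac12(n_3-1)-\frac12=\omega(C)$.

Otherwise, list the vertices of degree four as $u_1,\dots,u_{n_4}$ in their cyclic order on $C$.
Let $Y$ consist of the vertices $u_i$ with $i$ odd and the vertices of $C$ of degree at least five.
Then $Y$ is nonempty.
The vertices $u_i$ with $i$ even lie in distinct components of $C-Y$, so $p(Y)\geq\frac12(n_4-1)$.
A vertex of degree four contributes one to the first two terms of $c(Y)$, whether or not it belongs to $Y$.
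Hence
$$c(Y)=\frac{n_3}2+n_4+n_5-\frac{p(Y)}2\leq\frac{n_3}2+\frac{3n_4}4+n_5+\frac14=\omega(C)+\frac14.\qedhere$$
\end{proof}

Since $\nu(G-V(C))\leq\nu(G)-1$, Claims \ref{extend} and \ref{choose} and the minimality of $G$ give
$$\psi(G)\leq(w+\tfrac14)(\nu(G)-1)+w+\tfrac14,$$
a contradiction.
This proves Theorem \ref{strong}, and with it Theorem \ref{main}.

\section{Proof of Theorem \ref{random}}\label{sec:random}

We use two standard models; see \cite{Wor}.
In the \emph{pairing model}, each of $n$ vertices has three points, and the edges are given by a uniformly random perfect matching of the $3n$ points.
The resulting graph is simple with probability bounded away from zero, and conditioned on being simple it is uniform.

The second model, $D_n$, is an $n$-cycle, called the \emph{rim}, together with a uniformly random perfect matching of its vertices, whose edges are called \emph{chords}.
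It too is simple with probability bounded away from zero.
We use the following consequence of the contiguity theorem that stems from the work of Robinson and Wormald \cite{RW,Jan}: an isomorphism-invariant property that holds a.a.s.\ for $D_n$ holds a.a.s.\ for a uniformly random simple cubic graph.

The upper bound in Theorem \ref{random} is a first moment calculation, and it is the only half needed for Corollary \ref{cor}.

\begin{lemma}\label{upper}
For every $\epsilon>0$, the pairing model a.a.s.\ has fewer than $k=\lceil(1+\epsilon)\frac{n}{2\log n}\rceil$ disjoint cycles.
\end{lemma}

\begin{proof}
Let $M=3n/2$ and $1\leq s\leq n$.
A $2$-regular subgraph with $s$ vertices is specified by choosing $s$ vertices and two points at each of them, such that the $2s$ chosen points are matched among themselves.
For a given choice, this happens with probability $\binom Ms/\binom{2M}{2s}\leq1/\binom Ms$.

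Put $y=s/(M-s)$.
The binomial distribution with parameters $M$ and $s/M$ has its mode at $s$, so $\binom Msy^s\geq(1+y)^M/(M+1)$.
Also $\binom ns(3y)^s\leq(1+3y)^n$.
The expected number of $2$-regular subgraphs with $s$ vertices is therefore at most
$$\frac{\binom ns3^s}{\binom Ms}\leq(M+1)\left(\frac{1+3y}{(1+y)^{3/2}}\right)^n\leq(M+1)2^{n/2}.$$
The last step uses $2(1+y)^3-(1+3y)^2=(y-1)^2(2y+1)\geq0$.

Given that the chosen points are matched among themselves, their matching is uniform.
Expose it by following the cycles.
When $j$ pairs remain, the next pair closes a cycle with probability $\frac1{2j-1}$, whatever happened before.
So the number of cycles is a sum of independent indicators whose means add up to at most $h=1+\ln n$.
It is at least $k$ with probability at most $h^k/k!\leq(eh/k)^k$.

Hence the expected number of $2$-regular subgraphs with at least $k$ cycles is at most
$$n(M+1)2^{n/2}(eh/k)^k=2^{-(\epsilon-o(1))n/2}=o(1).\qedhere$$
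\end{proof}

For the lower bound we need the usual sparsity of small sets.

\begin{lemma}\label{sparse}
For every $\eta>0$ there is $\delta>0$ such that a.a.s.\ every set $U$ of at most $\delta n$ vertices of $D_n$ spans at most $(1+\eta)|U|$ edges.
\end{lemma}

\begin{proof}
Choose $\delta\leq\frac14$ with $4e^2(2\delta)^\eta\leq\frac12$.
There are at most $\binom na2^u$ sets of $u\leq\delta n$ vertices that form $a$ arcs of the rim, and each of them spans $u-a$ rim edges.
If such a set spans too many edges, then it spans at least $j=\lceil a+\eta u\rceil$ chords.
This requires $2j\leq u$, and has probability at most
$$\binom uj\Big(\frac{u}{n-u}\Big)^j\leq2^u\Big(\frac{2u}n\Big)^{a+\eta u}.$$
We have $\binom na(2u/n)^a\leq(2u)^a/a!\leq e^{2u}$.
So the total probability is at most $\sum_{1\leq u\leq\delta n}u\big(4e^2(2u/n)^\eta\big)^u$.
Each term is at most $u2^{-u}$ and tends to zero for fixed $u$, so the sum tends to zero.
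\end{proof}

It remains to find the cycles in $D_n$.
We reserve $o(n)$ chords and use each of them at most once to close a cycle.

Fix a small $\epsilon>0$.
Let $L=\lceil1/\epsilon\rceil$, and choose $\theta>0$ with $\frac{2-\theta}{1+\theta}\geq2^{1/(1+\epsilon)}$.
Let $\delta$ be given by Lemma \ref{sparse} for $\eta=\theta/(2L)$, and put $\delta'=\delta/(2L)$.
Finally, let
$$t=\lfloor n/\sqrt{\log n}\rfloor,\qquad N=n-2t,\qquad R=\lceil(1+\epsilon)\log n\rceil.$$

Up to isomorphism, $D_n$ is a fixed perfect matching together with a uniformly random cyclic order of the vertices.
So we can generate it from $G_0=D_N$ in $t$ rounds.
In each round we subdivide a uniformly random rim edge, do this once more, and join the two new vertices by a chord.
Whatever has happened before, each new vertex lands on any given rim edge of $G_0$, possibly already subdivided, with probability at least $1/n$.
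We condition on a graph $G_0$ that satisfies the conclusion of Lemma \ref{sparse}.

We maintain a subgraph $H$ of $G_0$, initially $G_0$ itself, and a family $\mathcal C$ of disjoint cycles, initially empty.
Before each round, apply the following operations for as long as possible.
\begin{enumerate}
\item Delete a vertex of $H$ of degree at most one.
\item If a component of $H$ is a cycle, add it to $\mathcal C$ and delete it from $H$.
\item If $H$ has a path of $L$ vertices, all of degree two in $H$, delete these vertices.
\end{enumerate}
The first operation preserves $\beta(H)$, and each of the others lowers it by at most one.
The third is used at most $N/L\leq\epsilon n$ times in the whole process.
When no operation applies, $H$ is empty or is a subdivision of a cubic graph $K$, with each edge subdivided fewer than $L$ times.

\begin{claim}\label{balls}
If $H$ is nonempty, then every ball of radius $R$ in $K$ has more than $\delta'N$ vertices.
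\end{claim}

\begin{proof}
Let $U\subseteq V(K)$ have at most $\delta'N$ vertices, and let $e(U)$ be the number of edges of $K$ that it spans.
The corresponding subgraph of $H$ has at most $2L|U|\leq\delta N$ vertices.
Its number of edges minus its number of vertices is $e(U)-|U|$.
So $e(U)\leq|U|+2L\eta|U|=(1+\theta)|U|$.

Let $B_i$ be the ball of radius $i$ about a given vertex of $K$.
If $|B_{i+1}|\leq\delta'N$, then
$$(1+\theta)|B_{i+1}|\geq e(B_{i+1})\geq3|B_i|-e(B_i)\geq(2-\theta)|B_i|.$$
Thus $|B_R|\leq\delta'N$ would imply $|B_R|\geq2^{R/(1+\epsilon)}\geq n$, which is impossible.
\end{proof}

Suppose that $H$ is nonempty, and let $xy$ be the chord added in the current round.
Each vertex of $K$ is incident with two rim edges of $H$.
By Claim \ref{balls}, with probability at least $\delta'N/n$ the vertex $x$ lands on an edge $e$ of $H$.
In that case let $z$ be an end of the edge of $K$ that contains $e$.
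Again by Claim \ref{balls}, with probability at least $\delta'N/n$ the vertex $y$ lands on an edge $e'$ of $H$ incident with the ball of radius $R$ about $z$ in $K$.
If both events occur, call the round \emph{successful}.
For large $n$, its conditional probability of success is at least $p=\delta'^2/4$.

In a successful round, let $T$ be the subgraph of $H$ formed by the subdivided edge of $K$ containing $e$, the edge $e'$, and a subdivided path of $K$ of length at most $R$ from $z$ to an end of $e'$.
Then $T$ is connected and contains at most $R+3$ vertices of $K$.
The chord $xy$ forms a cycle with a path in the subdivided copy of $T$.
Add this cycle to $\mathcal C$ and delete $V(T)$ from $H$.
Later rounds may subdivide the members of $\mathcal C$, but they remain disjoint, because they come from disjoint subgraphs of $G_0$.

\begin{claim}\label{drop}
A successful round lowers $\beta(H)$ by at most $R+5$.
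\end{claim}

\begin{proof}
The degrees in $H$ of the vertices of $T$ add up to at most $2|V(T)|+R+3$.
At least $|V(T)|-1$ edges have both ends in $V(T)$.
So at most $|V(T)|+R+4$ edges are deleted, along with $|V(T)|$ vertices.
The number of components decreases by at most one.
\end{proof}

Count every round in which $H$ is empty as successful.
The number of successful rounds then stochastically dominates a binomial variable with parameters $t$ and $p$, so it is a.a.s.\ at least $pt/2>n/\log n$.
In that event, if $H$ never becomes empty, then $|\mathcal C|>n/\log n$.
If $H$ does become empty, then its cycle rank has dropped from $N/2+1$ to zero.
By Claim \ref{drop}, this implies $N/2\leq\epsilon n+(R+5)|\mathcal C|$.
In both cases,
$$\nu(D_n)\geq\frac{1-2\epsilon-o(1)}{1+\epsilon}\cdot\frac{n}{2\log n}.$$
Since $\epsilon$ is arbitrary, this and Lemma \ref{upper} prove Theorem \ref{random}.

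\end{document}
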